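\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bE}{\mathbf E}
\newcommand{\bD}{\mathbf D}
\newcommand{\bR}{\mathbf R}
\renewcommand{\Re}{\operatorname{Re}}

\title[Vortex sheets in two-phase flow]{A necessary and sufficient condition for the nonlinear stability of vortex sheets in inviscid liquid-gas two-phase flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rectilinear vortex sheet of the two-dimensional inviscid liquid-gas model, with velocity jump $V>0$ and sound speeds $c_\pm$, is known to be nonlinearly stable if $V>(c_+^{2/3}+c_-^{2/3})^{3/2}$ and $V\ne\sqrt2(c_++c_-)$. Whether the second restriction can be removed has been open, also for the nonisentropic Euler equations. We prove that both restrictions are necessary. If either fails, a generic smooth compactly supported perturbation, flat at the sheet and hence compatible to all orders, has no piecewise regular solution for any positive time. At the excluded supersonic value, the cause is a Levi condition that is violated by an arbitrarily small acceleration of the sheet.
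\end{abstract}
\maketitle

\section{Introduction}

A mixture of a liquid and a much lighter gas that move with a common velocity is described by the drift-flux system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_tm+\nabla\cdot(m\mathbf u)=0,\qquad \p_tn+\nabla\cdot(n\mathbf u)=0,\\
&\p_t(n\mathbf u)+\nabla\cdot(n\mathbf u\otimes\mathbf u)+\nabla p=0 .
\end{aligned}\right.
\end{equation}
Here $m,n>0$ are the masses of gas and liquid per unit volume, $\mathbf u=(v,u)$ is the velocity, and $x\in\R^2$. The pressure is a smooth function of $\varrho=m+n$ with $p'>0$ and $p''>0$. The standard example is
\begin{equation}\label{law}
p=(\gamma-1)\varrho^\gamma,\qquad\gamma>1 .
\end{equation}
The sound speed is given by $c^2=(1+m/n)p'(\varrho)$.

The normal modes of compressible vortex sheets were found by Miles \cite{Miles}. For the isentropic Euler equations, Coulombel and Secchi proved linear and nonlinear stability above Mach number $\sqrt2$ \cite{CS04,CS08}, and a constant coefficient estimate at the transition \cite{CST}. Xie and Zhao \cite{XZ} proved Hadamard ill-posedness in a range of smaller Mach numbers. For \eqref{sys}--\eqref{law}, building on the linear theory of \cite{RWWZ}, Huang, Wang and Yuan \cite{HWY} proved nonlinear stability when the velocity jump $V$ satisfies
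\begin{equation}\label{cond}
V>V_1:=\big(\bar c_+^{2/3}+\bar c_-^{2/3}\big)^{3/2},\qquad V\ne V_2:=\sqrt2\,(\bar c_++\bar c_-).
\end{equation}
The same condition appears in the theorems of Morando--Trebeschi \cite{MT} and Morando--Trebeschi--Wang \cite{MTW} on the nonisentropic Euler equations. Ruan and Trakhinin \cite{RT} observed that the two problems coincide, and so lowered the regularity required in \cite{HWY}.

When $\bar c_+\ne\bar c_-$, the value $V_2$ lies strictly inside the linearly stable range $V>V_1$. There two neutral roots of the Lopatinski\u\i\ determinant cross, and neither this state nor any nearby constant state has a growing mode. The case is left open in \cite{HWY,MTW} and is still excluded in the recent work \cite{LX}. In \cite{RT} the exclusion is regarded as an artifact of the method.

In this paper we show that the stability theorem is false at $V=V_2$. We also treat $V\le V_1$, so that \eqref{cond} becomes a necessary and sufficient condition.

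The mechanism at $V=V_2$ is as follows. Small plane sound waves can accelerate the sheet, with acceleration $g(t)$, while the pressure on it stays constant. The double root then persists. Near this root, in a moving frame, a perturbation $\psi$ of the front satisfies to leading order
\[
\p_t^2\psi-a\,g(t)\,\p_1\psi=0,
\]
where $a$ is a nonzero real multiple of $(\gamma-1)(\bar c_+^{-2}-\bar c_-^{-2})$. This is a heat equation with time and space exchanged. It violates the Levi condition of Ivrii and Petkov \cite{IP}, and the frequency $k$ grows at a rate of order $|gk|^{1/2}$. A gravity-driven instability of supersonic sheets was studied by normal modes in \cite{BR}; what matters here is that the rate is unbounded in $k$.

The main difficulty is to pass from this observation to nonexistence. A hypothetical solution has finite regularity and is not known to be unique, and $g$ must start from zero. We prove a Carleman estimate for the linearized problem with a fixed loss of derivatives, and absorb the nonlinear terms in spite of this loss by a one-sided form of the pointwise interpolation inequality of \cite{MS}. We then exhibit an incident wave that violates a solvability condition of the weighted front equation. The category argument goes back to Lewy \cite{Lewy}, and a scalar equation for the front was derived for constant coefficients in \cite{MST}. For nonlinear ill-posedness caused by nonreal characteristics, see \cite{Met,LMX,LNT}.

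Section \ref{s2} states the result. Section \ref{s3} introduces the basic states and the linearized equations, and Section \ref{s4} proves the weighted estimates. Section \ref{s5} constructs the initial data, and Section \ref{s6} completes the proof. Two auxiliary estimates are proved in the Appendix.

\section{Vortex Sheet Problem}\label{s2}

A vortex sheet consists of a front $x_2=\varphi(t,x_1)$ and classical solutions $U^\pm=(m^\pm,n^\pm,v^\pm,u^\pm)$ of \eqref{sys} in $\pm(x_2-\varphi)>0$ such that
\begin{equation}\label{RH}
\p_t\varphi=u^\pm-v^\pm\p_1\varphi,\qquad\varrho^+=\varrho^-\qquad\text{on }x_2=\varphi .
\end{equation}
The rectilinear sheets are $\varphi=0$, $\bar U^\pm=(\bar m_\pm,\bar n_\pm,\bar v_\pm,0)$, with $\bar m_\pm+\bar n_\pm=\bar\varrho$ and $V=\bar v_+-\bar v_->0$. Their sound speeds are $\bar c_\pm$.

Let $\mathcal X$ be the Fr\'echet space of functions in $C^\infty(\R^2;\R^4)$ that are supported in the closed unit disc and vanish to infinite order on $x_2=0$. For $\dot U_0\in\mathcal X$ we prescribe
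\begin{equation}\label{data}
U^\pm|_{t=0}=\bar U^\pm+\dot U_0\quad(\pm x_2>0),\qquad\varphi|_{t=0}=0 .
\end{equation}
All formal time derivatives of the perturbation vanish to infinite order on the sheet. Hence these data satisfy the compatibility conditions of \cite{HWY} to every order.

\begin{definition}\label{def}
A \emph{local solution of class $d$ at $x_*\in\R$} is a solution of \eqref{sys}, \eqref{RH}, \eqref{data} near $(t,x)=(0,x_*,0)$ such that, for some $r>0$ and $I=(0,r)\times(x_*-r,x_*+r)$,
\[
\varphi\in W^{d+2,\infty}(I),\qquad U^\pm(t,x_1,\varphi(t,x_1)\pm y)\in W^{d+1,\infty}(I\times(0,r)),
\]
and $m^\pm,n^\pm$ have a positive lower bound. The rectilinear sheet is \emph{nonlinearly stable} if, for every $T>0$, all $\dot U_0$ in some neighborhood of $0$ in $\mathcal X$ have a solution on $[0,T]\times\R^2$ with the regularity of class $3$.
\end{definition}

We have $\bar c_++\bar c_-<V_1\le V_2$, and $V_1=V_2$ exactly when $\bar c_+=\bar c_-$. Thus \eqref{cond} fails in three cases, to each of which we attach an integer $d$:
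\begin{enumerate}
\item[(I)] $\bar c_+\ne\bar c_-$ and $V\in\{V_1,V_2\}$; here $d=2$.
\item[(II)] $\bar c_+=\bar c_-$ and $V=V_1=V_2$; here $d=3$.
\item[(III)] $0<V<V_1$; here $d=3$.
\end{enumerate}

\begin{theorem}\label{main}
\textup{(a)} For the pressure law \eqref{law}, a rectilinear vortex sheet is nonlinearly stable if and only if \eqref{cond} holds.

\textup{(b)} Let $p',p''>0$, and suppose that \eqref{cond} fails. Then the set of $\dot U_0\in\mathcal X$ that have a local solution of class $d$ at some point $x_*\in[-1,1]$ is meagre in $\mathcal X$. In particular, every neighborhood of $0$ contains data with no such solution on any time interval.
\end{theorem}

\begin{remark}\label{known}
The sufficiency in (a) is the main theorem of \cite{HWY}. It states that under \eqref{cond}, for $T>0$ and an integer $\alpha\ge15$, compactly supported data that are compatible to order $\alpha+7$ and small in $H_*^{2\alpha+15}\times H^{2\alpha+16}$ have a solution on $[0,T]$. The perturbations of the flow and of the straightening map lie in the anisotropic space $H_*^{\alpha-1}\subset H^7$, and $\varphi\in H^\alpha$. Such a solution is of class $3$, as are the solutions of \cite{MTW,RT}. The new result is (b). It shows that the conclusion of \cite{HWY} fails, for every $\alpha$ and $T$, at every state that its hypothesis excludes. We make no claim about solutions of lower regularity.
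\end{remark}

\begin{remark}
As observed in \cite{RT}, the system \eqref{sys}--\eqref{law} is the polytropic Euler system with density $n$ and entropy $\gamma\log(1+m/n)$. Every constant polytropic state arises in this way after density and pressure are multiplied by a small common factor. So Theorem \ref{main} also settles, negatively, the case left open in \cite{MTW}.
\end{remark}

From now on we assume that \eqref{cond} fails.

\section{The Linearized Equations}\label{s3}

\subsection{The basic states}
Our flows will have $1+m^\pm/n^\pm=S_\pm:=1+\bar m_\pm/\bar n_\pm$ and no vorticity off the front. With $h'=p'/\varrho$, there are then potentials $\Phi^\pm$ such that
\begin{equation}\label{pot}
\mathbf u=\nabla\Phi,\qquad\p_t\Phi+\tfrac12|\nabla\Phi|^2+S_\pm h(\varrho)=0,\qquad\p_t\varrho+\nabla\cdot(\varrho\nabla\Phi)=0 .
\end{equation}

We describe flows independent of $x_1$ by their particle paths $x_2=\Xi_\pm(t,z)$, where $z>0$ on both sides. Set
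\[
J_\pm=\pm\p_z\Xi_\pm,\quad\varrho=\bar\varrho/J_\pm,\quad\mathbf u=(\bar v_\pm,\p_t\Xi_\pm),\quad c_\pm^2=S_\pm p'(\bar\varrho/J_\pm).
\]
Then \eqref{sys} and \eqref{RH} hold if
\begin{equation}\label{Xi}
\p_t^2\Xi_\pm=c_\pm^2J_\pm^{-2}\p_z^2\Xi_\pm,\qquad\Xi_\pm|_{z=0}=\varphi^0(t),\qquad J_\pm|_{z=0}=J_0(t).
\end{equation}
Fix an integer $N\ge8$. Let $\varphi^0(0)=(\varphi^0)'(0)=0$ and $g=(\varphi^0)''$, and choose:
\begin{enumerate}
\item[(I)] $g=t^N$ and $J_0=1$.
\item[(II)] $g=0$, and $J_0=1+O(t^N)$ such that
\begin{equation}\label{cII}
c_\pm^2|_{z=0}=\frac{(\bar v^2+4t^N)^2}{2(\bar v^2-4t^N)},\qquad\bar v:=V/2=\sqrt2\,\bar c_\pm .
\end{equation}
This is possible because $p''\ne0$.
\item[(III)] $g=0$ and $J_0=1$.
\end{enumerate}
Problem \eqref{Xi} is a strictly hyperbolic Cauchy problem in the direction $z$. It has a unique smooth solution in a full neighborhood of $(t,z)=0$. Its Taylor series shows that $J_\pm-1$ and $\p_t\Xi_\pm$ are $O(|t|^N+|z|^N)$. We call this flow the basic state and denote its potentials by $\Phi^{0\pm}$.

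\subsection{The effective linearized equations}
For a nearby potential flow with front $\varphi$, put
\begin{equation}\label{unk}
\psi=\frac{\varphi-\varphi^0}{J_0},\qquad\phi^\pm(t,x_1,z)=(\Phi^\pm-\Phi^{0\pm})\big(t,x_1,\Xi_\pm+J_0\psi\big).
\end{equation}
To first order, $\phi^\pm$ is Alinhac's good unknown \cite{Al}. For $w=(\phi^+,\phi^-,\psi)$ and $D_\pm=\p_t+\bar v_\pm\p_1$, define $\mathbb Lw=(F^+,F^-)$ in $z>0$ and $\mathbb Bw=(G^+,G^-,G^0)$ on $z=0$ by
\begin{equation}\label{lin}
\begin{aligned}
F^\pm&=\mathbb L_\pm\phi^\pm:=\p_z(J_\pm^{-2}\p_z\phi^\pm)+\p_1^2\phi^\pm-D_\pm(c_\pm^{-2}D_\pm\phi^\pm),\\
G^\pm&=J_0^{-2}\p_z\phi^\pm\mp D_\pm\psi,\qquad G^0=\sum_\pm\pm\,\bar c_\pm^{-2}(D_\pm\phi^\pm+g\psi).
\end{aligned}
\end{equation}

These are the linearizations of \eqref{pot} and \eqref{RH}. Indeed, by Bernoulli's law the relative variation of $\varrho$ is $-c^{-2}D\phi$, and $\p_2=\pm J^{-1}\p_z$. The mass equation therefore gives $\mathbb L_\pm$. The basic state has $\p_2u=\p_tJ/J$, so the kinematic condition becomes $\pm J_0^{-1}\p_z\phi^\pm=D_\pm(J_0\psi)-J_0'\psi$. Finally $S_\pm\p_2h=-g$ on the front, so the variation of $h$ there is $-S_\pm^{-1}(D_\pm\phi^\pm+gJ_0\psi)$. In all three cases $gJ_0=g$.

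The exact equations for \eqref{unk} are quasilinear and are solved by $0$. Thus they read
\begin{equation}\label{nonlin}
\mathbb Lw=\mathcal Q,\qquad\mathbb Bw=\mathcal Q_b .
\end{equation}
If $W$ lists $w$ and its first derivatives, the right sides are finite sums of terms $C(t,z,W)\,W_i\,\p^\beta W_j$, with $C$ smooth near $0$. Here $|\beta|\le1$ in $\mathcal Q$ and $\beta=0$ in $\mathcal Q_b$.

\subsection{The Lopatinski\u\i\ determinant}
Freeze the coefficients at the origin and replace $(\p_t,\p_1)$ by $(\tau,\eta)$. Set
\[
X_\pm=\frac{\tau+\bar v_\pm\eta}{c_\pm},\qquad\omega_\pm^2=X_\pm^2-\eta^2,\qquad\sigma=\frac\tau\eta,\qquad q_\pm=\frac{c_\pm^2}{(\sigma+\bar v_\pm)^2}.
\]
By hyperbolicity, for a small $\epsilon_0>0$ the roots $\omega_\pm$ can be chosen holomorphic in the tube $|\Re\eta|<\epsilon_0\Re\tau$ and continuous on its closure, with
\begin{equation}\label{Reom}
\Re\omega_\pm\ge\epsilon_0\Re\tau .
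\end{equation}
Near imaginary $(\tau,\eta)$ with $q_\pm<1$, this choice is $\omega_\pm=X_\pm\sqrt{1-q_\pm}$. Substituting $\p_z\phi^\pm=-\omega_\pm\phi^\pm$ in $\mathbb B$ gives a $3\times3$ matrix $\mathbb M$, homogeneous of degree one. Up to sign, its determinant is
\[
\Delta=X_+^2\omega_-+X_-^2\omega_+=(\omega_++\omega_-)(\omega_+\omega_-+\eta^2).
\]
The next lemma is classical \cite{Miles,MT}. We include the proof because its formulas are needed later.

\begin{lemma}\label{roots}
In cases \textup{(I)} and \textup{(II)}, the zeros $(\tau,\eta)\neq0$ of $\Delta$ with $\Re\tau\ge0$, $\eta\in i\R$ have $\sigma\in(-\bar v_+,-\bar v_-)$ and $q_\pm<1$. There is one root $\sigma_0$ of multiplicity $d$. The only other root is a simple one in case \textup{(I)}. At $\sigma_0$,
\begin{equation}\label{qvals}
q_\pm=\tfrac12\ \text{ if }V=V_2;\qquad q_++q_-=1,\ \ \bar c_\pm^2=V^2q_\pm^3\ \text{ if }V=V_1 .
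\end{equation}
In case \textup{(III)}, $\Delta(i\sigma_1,i)=0$ for some $\sigma_1$ with $\Re(i\sigma_1)>0$.
\end{lemma}

\begin{proof}
There are no zeros with $\eta=0$. Consider the quartic
\begin{equation}\label{quartic}
(\omega_+\omega_-+\eta^2)(\omega_+\omega_--\eta^2)=X_+^2X_-^2(1-q_+-q_-).
\end{equation}
It has one simple real root $\sigma$ on each side of $[-\bar v_+,-\bar v_-]$. At these two roots $\omega_+\omega_-=\eta^2$, so the first factor does not vanish. Inside the interval, $q_++q_-$ is strictly convex. Its minimum is $(V_1/V)^2$, attained where $|\sigma+\bar v_\pm|$ is proportional to $\bar c_\pm^{2/3}$.

If $V<V_1$, the other two roots $\sigma_1,\bar\sigma_1$ are therefore not real, and we may assume $\Re(i\sigma_1)>0$. At $(i\sigma_1,i)$ we have $\omega_+\omega_-=\pm1$. By \eqref{Reom} the sign is $+$, so $\Delta=0$.

If $V\ge V_1$, the other two roots lie in the interval. Suppose next that $\omega_++\omega_-=0$. Then $\omega_\pm$ and $\tau$ are imaginary, and $q_+=q_-\le1$. The alternative $X_+=X_-$ would force $q_\pm=1$ and $V=|\bar c_+-\bar c_-|$, which is impossible. Hence $X_+=-X_-$ and $q_\pm=(\bar c_++\bar c_-)^2/V^2<1$. Near each of the zeros,
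\begin{equation}\label{fact}
\sum_\pm\frac{X_\pm^2}{\omega_\pm}=\eta\sum_\pm\frac{\pm1}{\sqrt{q_\pm(1-q_\pm)}}=\eta\,e_0\,(q_+-q_-)(q_++q_--1),\qquad e_0\ne0 .
\end{equation}
The factor $q_+-q_-$ has exactly one zero in the interval, and it is simple. It is also a zero of the last factor exactly when $V=V_2$. The last factor has a double zero exactly when $V=V_1$. This gives the multiplicities and \eqref{qvals}.
\end{proof}

In cases (I) and (II) we make a Galilean change along $x_1$ so that $\sigma_0=0$. Then $\pm\bar v_\pm>\bar c_\pm$, and $\bar v_\pm=\pm\bar v$ in case (II). We write $\mu_\pm=\omega_\pm/\eta$, evaluated at $\sigma_0$ in cases (I), (II) and at $\sigma_1$ in case (III).

\section{Weighted Estimates for the Linearized Equations}\label{s4}

\subsection{Weighted norms and the main estimate}
Let $\ell_0=t+x_1^2+z^2$. Put $\ell=\ell_0$ in cases (I), (II), and $\ell=(1-e^{-K_0\ell_0})/K_0$ with $K_0$ large in case (III). For $\lambda\ge1$ write $\tilde f=e^{-\lambda\ell}f$, taking $z=0$ for functions on the boundary.

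Let $(\delta,\xi)$ be dual to $(t,x_1)$, and let $\zeta=(\lambda,\delta,\xi)$. We denote by $|f|_s$ the Sobolev norm on $\R^2$ with Fourier weight $|\zeta|^s$, and we set $\|f\|_s^2=\int_0^\infty|f(\cdot,z)|_s^2\,dz$. For a function on the half-space, $|f|_s$ refers to its trace unless another value of $z$ is indicated. With $F=\mathbb Lw$ and $G=\mathbb Bw$, define
\begin{align*}
\bE&=|\tilde\psi|_1+\sum_\pm\Big(\lambda^{1/2}\big(\|\tilde\phi^\pm\|_1+\|\p_z\tilde\phi^\pm\|_0\big)+|\tilde\phi^\pm|_1+|\p_z\tilde\phi^\pm|_0\Big),\\
\bD&=\sum_{|\alpha|\le d}\big(\|e^{-\lambda\ell}\p^\alpha F\|_0+|e^{-\lambda\ell}\p^\alpha G|_0\big),\qquad\bR=\lambda^{-1/2}(\bD+\bE).
\end{align*}
Since $\lambda|\tilde f|_0\le C|e^{-\lambda\ell}\p_tf|_0$, we have $\|\tilde F\|_d+|\tilde G|_d\le C\bD$ for $w$ supported near the origin.

We use the Weyl calculus in $(t,x_1)$, with $z$ as a parameter. A symbol has order $j$ if $|\p_{t,x_1,z}^\alpha\p_{\delta,\xi}^\beta a|\le C_{\alpha\beta}|\zeta|^{j-|\beta|}$. Sobolev continuity, composition and microlocal parametrices are uniform in $\lambda$. So is the sharp G\aa rding inequality: if $A$ has order $j$ and its principal symbol has nonnegative real part, then $\Re(Af,f)\ge-C|f|_{(j-1)/2}^2$. See \cite[Ch.~18]{Ho}.

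In cases (I), (II), conjugation by the weight turns $\p_t$ and $\p_1$ into $T=\p_t+\lambda$ and $Y=\p_1+2\lambda x_1$. With $t_+=\max(t,0)$, the model operator for the front is
\begin{equation}\label{P}
P=\begin{cases}T^2-\kappa(Y)\,t_+^N,\quad\kappa(Y)=aY,&\text{in case (I)},\\ T^3-2\kappa(Y)(t_+^NT+Tt_+^N),\quad\kappa(Y)=-Y^2,&\text{in case (II)}.\end{cases}
\end{equation}
The real number $a\ne0$ is given by Lemma \ref{normal}.

\begin{theorem}\label{carl}
There are $r,\lambda_0,C>0$ such that, for $\lambda\ge\lambda_0$ and all $w\in H^{d+2}$ supported in $\{t\ge0,\ |(t,x_1,z)|\le r\}$,
\begin{equation}\label{A}
\bE\le C\lambda^{-1/2}\bD .
\end{equation}
In cases \textup{(I)}, \textup{(II)} there is also a compactly supported $\Psi\in H^{d+1}(\R^2)$ with
\begin{equation}\label{B}
|\Psi|_0+|P\Psi-\mathcal A\tilde G|_0\le C\lambda^{-1/2}\bD .
\end{equation}
Here $\mathcal A$ is an operator of order $d$, independent of $w$. Its principal symbol is homogeneous in $\zeta$, and at $t=x_1=0$, $\zeta=(0,0,\xi)$ it is
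\begin{equation}\label{symA}
G\mapsto a_0(i\xi)^d\Big(G^0+\sum_\pm\pm\frac{\bar v_\pm}{\bar c_\pm^2\mu_\pm}G^\pm\Big),\qquad a_0\ne0 .
\end{equation}
\end{theorem}

By density we may take $w$ smooth. We shall use the classical estimate for the Dirichlet problem,
\begin{equation}\label{dir}
\lambda^{1/2}\big(\|f\|_1+\|\p_zf\|_0\big)+|\p_zf|_0\le C_0\big(\lambda^{-1/2}\|\tilde{\mathbb L}_\pm f\|_0+|f|_1\big),
\end{equation}
where $\tilde{\mathbb L}_\pm=e^{-\lambda\ell}\mathbb L_\pm e^{\lambda\ell}$. It holds for large $\lambda$, with a fixed $C_0$, whenever $J_\pm-1$ and $\nabla\ell-(1,0,0)$ are small on the support of $f$. It follows by integrating $\mathbb L_\pm\phi$ against $e^{-2\lambda\ell}(D_\pm+\epsilon\p_z)\bar\phi$, where $\phi=e^{\lambda\ell}f$ and $\epsilon>0$ is small and fixed. By \eqref{dir}, in order to prove \eqref{A} it suffices to show that the traces satisfy
\begin{equation}\label{goal}
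|\tilde w|_1\le C\bR .
\end{equation}

\subsection{Estimates of the normal derivatives}
In this subsection and the next two we consider cases (I), (II). Since $w$ has small support, we may modify $J_\pm$ and the term $x_1^2$ in $\ell$ outside a small ball, so that $J_\pm-1$ and $\p_1\ell$ are compactly supported and uniformly as small as we wish. The symbols of $T$ and $Y$ are
\[
\tau=\lambda+i\delta,\qquad\eta=i\xi+\lambda\p_1\ell .
\]
Now $D_\pm$ means $T+\bar v_\pm Y$, and $X_\pm,\omega_\pm,q_\pm$ are formed with the variable sound speeds.

Let $\zeta_0$ lie on the hemisphere $\{|\zeta|=1,\lambda\ge0\}$. We write $\omega_\pm(\zeta_0)$ and $\Delta(\zeta_0)$ for the values at the origin. An estimate holds \emph{near $\zeta_0$} if it holds for Fourier multipliers $\chi(\zeta)$, homogeneous of degree $0$ and supported in a small cone about $\zeta_0$. The cone and the modification are chosen first, then $r$, and then $\lambda_0$. We omit the sign $\pm$ in the next two lemmas.

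If $\omega(\zeta_0)\ne0$, there is an operator $\mathcal N$ of order $1$, with principal symbol $\omega/J$ in a cone about $\zeta_0$, such that
\begin{equation}\label{ric}
\mathcal NJ^2\mathcal N-\p_z\mathcal N=Dc^{-2}D-Y^2
\end{equation}
modulo order $-\infty$ in that cone. Its homogeneous terms are determined successively by division by $2J\omega$. By \eqref{Reom}, we can extend the principal symbol outside the cone with real part at least $\epsilon_0\lambda/2$.

\begin{lemma}\label{inc}
If $\omega(\zeta_0)\ne0$, then $|\chi(J^{-2}\p_z\tilde\phi+\mathcal N\tilde\phi)|_d\le C\bR$ near $\zeta_0$.
\end{lemma}

\begin{proof}
Let $Z=J^{-2}(\p_z+2\lambda z)\tilde\phi+\mathcal N\tilde\phi$, so that $\|Z\|_0\le C\bR$. By \eqref{ric},
\[
\p_zZ=AZ+\tilde F+R\tilde\phi,\qquad A=\mathcal NJ^2-2\lambda z,
\]
where $R$ has order $-\infty$ in the cone. For small $z$ and large $\lambda$, G\aa rding's inequality gives $\Re(Af,f)\ge C^{-1}\lambda|f|_0^2$.

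We claim that $|\chi Z|_s+\|\chi Z\|_s\le C\bR$ near $\zeta_0$ for $s=\frac12,1,\dots,d$. Suppose that $\|\chi'Z\|_{s-1/2}\le C\bR$ for some $\chi'$ equal to $1$ on $\{\rho\le4\epsilon\}$, where $\rho(\zeta)=|\zeta/|\zeta|-\zeta_0|^2$. Take a smooth nondecreasing $\vartheta$ that equals $0$ on $(-\infty,-2\epsilon]$ and $1$ on $[-\epsilon,\infty)$. Set
\[
\Theta=|\zeta|^s\,\vartheta(Kz-\rho(\zeta)),
\]
where $K$ bounds the Poisson bracket of $\rho$ with the principal symbol of $A$. Let $Kr\le\epsilon$. For $z\le r$, the symbol $\Theta$ is supported in $\{\rho\le3\epsilon\}$.

By the choice of $K$, the principal symbol of $\Theta(\p_z\Theta+[\Theta,A])$ has real part at least $-C\Theta^2$. The sharp G\aa rding inequality therefore gives, at each $z\le r$,
\[
\p_z|\Theta Z|_0^2\ge C^{-1}\lambda|\Theta Z|_0^2-C\big(\lambda^{-1}|\tilde F|_s^2+|\chi'Z|_{s-1/2}^2+|Z|_0^2+|\tilde\phi|_0^2\big).
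\]
Integration over $0<z<r$ yields $|\Theta Z|_0^2+\lambda\|\Theta Z\|_0^2\le C\bR^2$. Since $\Theta=|\zeta|^s$ on $\{\rho\le\epsilon\}$, the claim follows by induction.
\end{proof}

\begin{lemma}\label{gl}
If $\omega(\zeta_0)=0$ and $\epsilon'>0$, then $|\chi\p_z\tilde\phi|_0\le\epsilon'|\chi\tilde\phi|_1+C\bR$ near $\zeta_0$.
\end{lemma}

\begin{proof}
Put $f=\chi\tilde\phi$ and $I=|f|_1+\lambda^{-1/2}\|\tilde{\mathbb L}f\|_0$. Commuting $\chi$ with $J^2\tilde{\mathbb L}$ shows that $I\le|f|_1+C\bR$. Write
\[
\p_z^2f=R_0f+f_1,
\]
where $R_0$ is the symmetric operator with the real symbol $J^2\omega^2|_{\lambda=0}$. By \eqref{dir}, $\|f_1\|_0\le C_1\lambda^{1/2}I$. Here and below, $C_1$ does not depend on the cone or the modification, provided $\lambda$ is large.

By \eqref{Reom}, the first component of $\zeta_0$ is zero. Given $\epsilon>0$, we may thus assume that $\lambda|f|_0\le\epsilon|f|_1$ and $|(R_0f,f)|\le\epsilon|f|_1^2$ at each $z$. Testing the equation with $\lambda f$ gives
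\[
\lambda\|\p_zf\|_0^2\le\lambda|f|_0|\p_zf|_0+\epsilon\lambda\|f\|_1^2+\lambda\|f\|_0\|f_1\|_0\le C_1\epsilon I^2 .
\]
Testing it with $\p_zf$ then gives
\[
|\p_zf|_0^2\le\epsilon|f|_1^2+C\|f\|_1^2+2\|f_1\|_0\|\p_zf\|_0\le C_1\sqrt\epsilon\,I^2 .
\]
It remains to take $\epsilon$ small.
\end{proof}

\subsection{The equation for the front}
Where $\omega_+\omega_-\ne0$, Lemma \ref{inc} and the definition of $G^\pm$ give
\begin{equation}\label{elim}
\big|\chi\big(\tilde\phi^\pm+\mathcal N_\pm^{-1}(\tilde G^\pm\pm D_\pm\tilde\psi)\big)\big|_{d+1}\le C\bR,
\end{equation}
with microlocal inverses $\mathcal N_\pm^{-1}$. Inserting this in the definition of $G^0$, we obtain
\begin{equation}\label{front}
|\chi(\Sigma\tilde\psi+\mathcal G)|_d\le C\bR,
\end{equation}
where
\[
\Sigma=\sum_\pm\bar c_\pm^{-2}\big(D_\pm\mathcal N_\pm^{-1}D_\pm\mp g\big),\qquad\mathcal G=\tilde G^0+\sum_\pm\pm\,\bar c_\pm^{-2}D_\pm\mathcal N_\pm^{-1}\tilde G^\pm .
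\]
The principal symbol of $\Sigma$ is $\sum X_\pm^2/\omega_\pm$ times a positive function of $t$, which equals $1$ in case (I).

\begin{lemma}\label{normal}
Microlocally near $t=x_1=0$, $\zeta=(0,0,\pm1)$, there are elliptic operators $E$ and $E'$, of orders $d-1$ and $0$, and operators $A_0,A_1$ of order $0$, such that
\[
E\Sigma E'=P^0+A_1T+A_0 .
\]
Here $P^0$ is the operator \eqref{P} with $t^N$ in place of $t_+^N$. In case \textup{(I)}, the constant $a$ is real and nonzero.
\end{lemma}

\begin{proof}
All symbols below are formal sums of terms $\eta^jb(t,z,\sigma)$, with $b$ holomorphic near $\sigma=0$ and real for real $\sigma$. Near $x_1=0$, the function $\eta=i\xi+2\lambda x_1$ is a linear form in $(x_1,\xi)$. Hence these two variables contribute nothing to the Weyl product, which reduces to
\[
b_1\#b_2=\exp\big(\tfrac12(\p_\tau\p_{t'}-\p_t\p_{\tau'})\big)b_1(t,\tau)b_2(t',\tau')\big|_{(t',\tau')=(t,\tau)} .
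\]
In particular, $\eta$ is central. The first order terms of this expansion cancel in products $b_1\#b_2\#b_1$ and in $b\#b^{-1}$. So if $\nu_1+\nu_0+\cdots$ is the symbol of $\mathcal N$, then \eqref{ric} gives
\begin{equation}\label{nu}
\nu_1=\omega/J,\qquad2J^2\nu_1\nu_0=\p_z\nu_1 .
\end{equation}

\emph{Case \textup{(I)}.} On $z=0$ we have $J=1$, and $\p_zJ_\pm=\pm g/\bar c_\pm^2$ by \eqref{Xi}. Let $\Gamma=\bar\varrho p''(\bar\varrho)/p'(\bar\varrho)>0$; for \eqref{law}, $\Gamma=\gamma-1$. Then $\p_z\omega^2=\Gamma X^2\p_zJ$ on $z=0$, so
\[
\nu_0^\pm=\pm\frac{g}{2\bar c_\pm^2}\Big(\frac{\Gamma}{2(1-q_\pm)}-1\Big).
\]
The term of degree $0$ in $\Sigma$ is $-\sum_\pm\big(\nu_0^\pm/(1-q_\pm)\pm g\bar c_\pm^{-2}\big)=-gL(\sigma)$, where
\begin{equation}\label{levi}
L=\sum_\pm\pm\frac1{\bar c_\pm^2}\Big(\frac{1-2q_\pm}{2(1-q_\pm)}+\frac{\Gamma}{4(1-q_\pm)^2}\Big).
\end{equation}
By \eqref{qvals},
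\[
L(0)=\begin{cases}\Gamma\,(\bar c_+^{-2}-\bar c_-^{-2})&\text{if }V=V_2,\\[1mm] \dfrac{q_--q_+}{V^2q_+^3q_-^3}\Big(\dfrac{q_+^2+q_-^2}2+\dfrac\Gamma4\Big)&\text{if }V=V_1 .\end{cases}
\]
Both values are nonzero, because $\bar c_+\ne\bar c_-$.

By \eqref{fact}, the principal symbol of $\Sigma$ is $\eta\sigma^2e(\sigma)$ with $e(0)\ne0$, and it is independent of $t$. Take $E=\eta/e$ and $E'=1$. Modulo order $0$,
\[
E\#\Sigma=\tau^2-t^N\eta\,L(\sigma)/e(\sigma).
\]
Since $\eta\sigma=\tau$, the lemma holds with $a=L(0)/e(0)$.

\emph{Case \textup{(II)}.} Now $\p_zJ=0$ on $z=0$. By \eqref{nu}, $\Sigma$ has no term of degree $0$. By uniqueness in \eqref{Xi}, $J_+=J_-$. The substitution $\eta\mapsto-\eta$, at fixed $\tau$, therefore exchanges the two equations \eqref{ric} and the two formal symbols $\omega_\pm$. It follows that $\Sigma$ is even in $\eta$.

We have $q_++q_-=2c^2(\bar v^2+\sigma^2)/(\bar v^2-\sigma^2)^2$. By \eqref{cII} and \eqref{fact}, the principal symbol of $\Sigma$ is
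\[
\eta\,\sigma(\sigma^2+4t^N)\,e(t,\sigma),
\]
with $e$ even in $\sigma$ and $e(0,0)\ne0$. Take $E'=(e(0,0)/e)^{1/2}$ and $E=\eta^2E'/e(0,0)$. Then $E\#\Sigma\#E'$ has principal symbol $\tau^3+4t^N\tau\eta^2$, which is the Weyl symbol of $P^0$. It has no term of degree $2$. Its term of degree $1$ is even in $\eta$, so it is $\eta$ times an odd function of $\sigma$. This term is therefore $\tau$ times a symbol of order $0$.
\end{proof}

\subsection{Proof of Theorem \ref{carl} in cases (I) and (II)}
We show that $|\chi\tilde w|_1\le C\bR$ near each $\zeta_0$. A partition of unity then gives \eqref{goal}. Note that $|\tilde G|_{d-1}+|\tilde w|_0\le C\bR$.

\emph{Points with $\Delta(\zeta_0)\ne0$.} By Lemmas \ref{inc} and \ref{gl}, on each side,
\[
\big|\chi\big(J^{-2}\p_z\tilde\phi+\omega(\zeta_0)|\zeta|\tilde\phi\big)\big|_0\le\epsilon|\chi\tilde\phi|_1+C\bR,
\]
with $\epsilon$ as small as we wish. The boundary conditions give $|\mathbb M(\zeta_0)\chi\tilde w|_1\le C_1\epsilon|\chi\tilde w|_1+C\bR$. Since $\mathbb M(\zeta_0)$ is invertible, the estimate follows.

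At the zeros of $\Delta$ we have $\omega_\pm\ne0$. By \eqref{elim}, it is enough to estimate $\chi\tilde\psi$ there.

\emph{The simple root $\sigma'$.} The principal symbol of $\Sigma$ is an elliptic multiple of $\tau-\sigma'\eta$. So \eqref{front} gives $|(T-\sigma'Y)\chi\tilde\psi|_1\le C(\bR+\bE)$. Since $\sigma'$ is real, $\Re(\tau-\sigma'\eta)\ge\lambda/2$. Hence $|\chi\tilde\psi|_1\le C\lambda^{-1}(\bR+\bE)\le C\bR$.

\emph{The multiple root.} Let $\chi=1$ near $(0,0,\pm1)$, and let $\theta_1(t,x_1)=1$ near the origin. Choose their supports so small that Lemmas \ref{normal} and \ref{model} apply. Then decrease $r$ so that, over a neighborhood of $\operatorname{supp}\psi$, we have $\theta_1=1$ and $\Sigma$ is elliptic on $\operatorname{supp}\nabla\chi$. Put
\[
\Pi=E\Sigma E',\qquad B=Y(E')^{-1},\qquad\Psi=\theta_1\chi B\tilde\psi,\qquad\mathcal A\tilde G=-\theta_1\chi YE\,\mathcal G .
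\]
The operator $\mathcal A$ satisfies \eqref{symA}. Since $\eta$ is central,
\[
\Pi\Psi=\theta_1\chi YE\,\Sigma\tilde\psi+[\Pi,\theta_1\chi]B\tilde\psi
\]
up to a smoothing term. By \eqref{front}, the first term is $\mathcal A\tilde G+O(\bR)$ in $L^2$. The operator in the second term has order $d$, and over $\operatorname{supp}\psi$ it is microsupported where $\Sigma$ is elliptic. For a slightly larger cutoff $\chi'$, that term is thus bounded by $C(|\chi'\Sigma\tilde\psi|_{d-1}+|\tilde\psi|_0)\le C\bR$.

Next, $(P^0-P)\Psi=1_{t<0}\,t^{N-1}B'\tilde\psi$, with $B'$ of order at most $4$. The kernel of $B'$ is $O(|(t-t',x_1-x_1')|^{-6})$, uniformly in $\lambda$. Since $\tilde\psi$ is supported in $t'\ge0$ and $N\ge8$, we get $|(P^0-P)\Psi|_0\le C|\tilde\psi|_0$. Lemma \ref{normal} now yields
\[
|P\Psi-\mathcal A\tilde G|_0\le C(\bR+|T\Psi|_0).
\]
By Lemma \ref{model}, $\lambda^{1/2}|T\Psi|_0\le C(\bD+\bR+|T\Psi|_0)$. For large $\lambda$, therefore,
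\[
\lambda|\Psi|_0\le|T\Psi|_0\le C\bR .
\]
As $B$ is elliptic of order $1$, this gives $|\chi\tilde\psi|_1\le C\bR$.

We have proved \eqref{goal}, and with it \eqref{A}. Hence $\bR\le C\lambda^{-1/2}\bD$, and the last two displays give \eqref{B}.\qed

\subsection{Proof of Theorem \ref{carl} in case (III)}
The coefficients are constant. The Laplace transform in $(t,x_1)$ gives
\[
(\p_z+\omega_\pm)\hat\phi^\pm|_{z=0}=-\int_0^\infty e^{-\omega_\pm z}\hat F^\pm\,dz .
\]
Thus $\mathbb M\hat w|_{z=0}$ is a linear combination of $\hat G$ and these two integrals.

Factor the quartic \eqref{quartic} as $P_eP_h$, where $P_e=(\tau-\sigma_1\eta)(\tau-\bar\sigma_1\eta)$ and $P_h$ has two distinct real roots. Decrease $\epsilon_0$ if necessary. In the part $\Re\tau\ge1$ of the tube we have $|P_h|\ge C^{-1}|(\tau,\eta)|$, and hence
\[
\Big|\frac{P_e}\Delta\Big|=\Big|\frac{\omega_+\omega_--\eta^2}{(\omega_++\omega_-)P_h}\Big|\le C|(\tau,\eta)| .
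\]
So $P_e\mathbb M^{-1}$ is holomorphic and $O(|(\tau,\eta)|^3)$ there. It follows that
\[
P_e(\p)\,w|_{z=0}=\mathcal K(F,G),
\]
where $e^{-t}\mathcal K$ is bounded from $H^3\times H^3$ to $L^2$ on data supported in the unit ball. By \eqref{Reom} and the Paley--Wiener--Schwartz theorem, the value of $\mathcal K(F,G)$ at $(t,x_1)$ depends only on the data at points with $t-t'\ge C^{-1}(|x_1-x_1'|+z')$. Near the origin, such points satisfy $\ell(t',x_1',z')\le\ell(t,x_1,0)$.

For small $s>0$, restrict $(F,G)$ to $\{\ell<s\}$ and extend it by higher order reflection in the coordinate $\ell$. The extension is supported near the origin, and $\mathcal K(F,G)$ is unchanged on $\{\ell<s\}\cap\operatorname{supp}w$. Therefore
\[
\|P_e(\p)w|_{z=0}\|_{L^2(\ell<s)}^2\le C\big(\|F\|_{H^3(\ell<s)}^2+\|G\|_{H^3(\ell<s)}^2\big).
\]
For small $r$ this holds for all $s>0$, since both sides are constant once $\operatorname{supp}w\subset\{\ell<s\}$. Integration against $2\lambda e^{-2\lambda s}ds$ gives $|e^{-\lambda\ell}P_e(\p)w|_0\le C\bD$.

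The operator $P_e(\p)$ is elliptic with real coefficients, and $\nabla\ell_0\ne0$. For large $K_0$, the classical Carleman estimate \cite[Ch.~28]{Ho} states that
\[
\lambda^{1/2}|\tilde f|_1\le C|e^{-\lambda\ell}P_e(\p)f|_0
\]
for $f$ supported near the origin and large $\lambda$. This proves \eqref{goal}.\qed

\section{Initial Data and Approximate Solutions}\label{s5}

In this section and the next we assume that Theorem \ref{main}(b) is false.

\subsection{Uniform local solvability}
\begin{lemma}\label{baire}
After a translation in $x_1$, there are $r_0,\delta_0>0$ and integers $M,N_1$ with the following property. Let $\dot U\in C_c^{N_1}(\{|x|<r_0\})$ have norm less than $\delta_0$, and let its derivatives of order at most $N_1$ vanish on $x_2=0$. Then there is a local solution of class $d$ at $0$ with initial value $\bar U^\pm+\dot U$ in $|x|<r_0$. In Definition \ref{def}, it has $r=1/M$, norms at most $M$, and $m^\pm,n^\pm\ge1/M$.
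\end{lemma}

\begin{proof}
Let $\mathcal S(M,x_*)$ be the set of continuous perturbations that have a local solution at $x_*$ with these three bounds. By the Arzel\`a--Ascoli theorem it is closed under uniform convergence. The set in Theorem \ref{main}(b) is covered by the sets $\mathcal S(M,x_*)\cap\mathcal X$ with $M\in\mathbb N$ and rational $x_*\in(-1,1)$. Since it is not meagre, one of these has an interior point $\dot U_*$.

Functions that vanish near $x_2=0$ are dense in $\mathcal X$. So we may assume that $\dot U_*=0$ in a disc of radius $r_0$ about $(x_*,0)$, contained in the unit disc. For some $N_1$ and $\delta_0$, we have $\dot U_*+\dot U\in\mathcal S(M,x_*)$ whenever $\dot U\in\mathcal X$ and $\|\dot U\|_{C^{N_1}}<\delta_0$. The functions in the statement are $C^{N_1}$ limits of such functions.
\end{proof}

We now fix $N>\max(N_1,8)$ and the corresponding basic state.

\subsection{The incident wave}
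Let $\lambda\to\infty$ and $\varepsilon=e^{-\sqrt\lambda}$. Constants below do not depend on $\lambda$.

In cases (I), (II), let $b=\lambda^{-3/2}$ and define $k>0$ by $|\kappa(ik)|=\lambda^{N+2}$. Then $b^{-2}\le Ck$ and $kb^N\le C$. Take $0\le\mathfrak a\in C_c^\infty(1,2)$, not identically zero, and set
\[
\phi^{in}=\varepsilon\,\mathfrak a\Big(\frac{z+c_*t}b\Big)\cos k(x_1+\mu_+z),\qquad c_*=\frac{\mu_+\bar c_+^2}{\bar v_+}>0 .
\]
In $t,z\ge0$, this function is supported in $t+z\le Cb$. There the coefficients of $\mathbb L_+$ differ by $O(b^N)$ from their values at the origin. The phase and the amplitude solve the eikonal and transport equations of the frozen operator. Consequently
\begin{equation}\label{wkb}
|\p^\alpha\phi^{in}|\le C_\alpha\varepsilon k^{|\alpha|},\qquad|\p^\alpha\mathbb L_+\phi^{in}|\le C_\alpha\varepsilon k^{|\alpha|+\iota},
\end{equation}
with $\iota=1$.

In case (III), let $k=K_1\lambda$, with $K_1$ chosen in Section \ref{s6}. Let $\theta_0\in C_c^\infty(\R)$ equal $1$ near $0$, and set
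\[
\phi^{in}=\varepsilon\,kt\,\theta_0(kt)\,\mathfrak a(kx_1,kz).
\]
Here $\mathfrak a\in C_c^\infty(\R\times(1,2))$ is real, and $\iint\mathfrak a\,e^{-i(x_1+\mu_+z)}\,dx_1dz\ne0$. Then \eqref{wkb} holds with $\iota=2$.

In all cases, regard $\phi^{in}$ as a function of $(t,x)$ through $x_2=\Xi_+(t,z)$. At $t=0$, the potentials $\Phi^{0+}+\phi^{in}$ and $\Phi^{0-}$ define a state through $1+m/n=S_\pm$ and the first two relations in \eqref{pot}. Multiply its deviation from $\bar U^\pm$ by $\theta_0(|x|/r_2)$. The result vanishes on $x_2=0$ together with its derivatives of order less than $N$. Its $C^{N_1}$ norm is at most $Cr_2^{N-N_1}+o(1)$. For a small fixed $r_2$ and all large $\lambda$, Lemma \ref{baire} provides a solution with these data.

These solutions are uniformly Lipschitz, and the front is a material surface. In a fixed neighborhood of the origin, particle paths therefore stay on their own side and start where the cutoff equals $1$. The ratio $m/n$ is transported, so it is constant on each side. Then $(\operatorname{curl}\mathbf u)/n$ is transported too, and it vanishes. Thus \eqref{pot} holds. Normalize $\Phi^\pm=\Phi^{0\pm}$ at the origin. In a fixed neighborhood of the origin, the functions \eqref{unk} solve \eqref{nonlin} and are bounded in $W^{d+2,\infty}$ uniformly in $\lambda$.

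\subsection{Construction of approximate solutions}
\begin{lemma}\label{app}
There is a smooth $\phi^a$ satisfying \eqref{wkb} such that the derivatives of order at most $d+1$ of $\phi^+-\phi^a$, $\phi^-$ and $\psi$ vanish at $t=0$. The difference $\phi^a-\phi^{in}$ is $O(t^2)$. It is supported where $t\le C/k$ and $(x_1,z)$ lies in the support of the Cauchy data of $\phi^{in}$.
\end{lemma}

\begin{proof}
At $t=0$, the equations determine the derivatives of $\Phi^\pm$ of order at most $d+1$ pointwise from the derivatives of the data. On the minus side, and near the front on the plus side, the data are those of the basic state. So these derivatives agree there with those of $\Phi^{0\pm}$. Differentiating the kinematic condition gives $\p_t^j\psi|_{t=0}=0$ for $j\le d+1$.

Let $f_j=\p_t^j(\phi^+-\phi^{in})|_{t=0}$. Then $f_0=f_1=0$. Solve \eqref{nonlin} for $\p_t^2\phi^+$ and differentiate in $t$. By induction, each $f_j$ with $j\le d+1$ is smooth, has the stated support, and satisfies
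\[
|\p^\alpha f_j|\le C_\alpha\varepsilon k^{j-2+\iota+|\alpha|},
\]
since the nonlinear terms contribute only $O(\varepsilon^2k^C)$. Take
\[
\phi^a=\phi^{in}+\theta_0(kt)\sum_{j=2}^{d+1}\frac{t^j}{j!}f_j .\qedhere
\]
\end{proof}

\section{Proof of the Main Result}\label{s6}

\subsection{Estimate of the quadratic errors}
Fix a small $\rho_0>0$, and let $\Omega=\{t\ge0,\ z\ge0,\ \ell<\rho_0\}$. Let $\theta$ be a smooth function of $\ell$ that equals $1$ for $\ell\le\rho_0$ and $0$ for $\ell\ge2\rho_0$. From now on,
\[
w^a=(\phi^a,0,0),\qquad w=\theta\cdot\big((\phi^+,\phi^-,\psi)-w^a\big)\quad\text{for }t\ge0,
\]
and $w=0$ for $t<0$. In the last component, $\theta$ is evaluated at $z=0$. By Lemma \ref{app}, $w$ is uniformly bounded in $W^{d+2,\infty}$, and Theorem \ref{carl} applies to it.

In $t>0$ write
\[
(F^a,G^a)=\theta\,(\mathbb Lw^a,\mathbb Bw^a),\qquad(\mathbb Lw,\mathbb Bw)=(F',G')-(F^a,G^a).
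\]
Define $\bD^a$ and $\bD'$ from these two pairs in the same way as $\bD$, integrating over $t>0$. Then $\bD\le\bD^a+\bD'$.

\begin{lemma}\label{quad}
For large $\lambda$, we have $\bE+\bD'\le C(\lambda^{-1/2}\bD^a+\varepsilon k)$.
\end{lemma}

\begin{proof}
The complement of $\Omega$ contributes $O(e^{-\lambda\rho_0})$ to $\bD'$. In $\Omega$, the functions $F'$ and $G'$ are the right sides of \eqref{nonlin}. Let $W$ and $W^a$ list $w$ and $w^a$ together with their first derivatives. For $|\alpha|\le d$,
\[
|\p^\alpha F'|\le C\sum_{|\beta|+|\beta'|\le d+1}|\p^\beta(W+W^a)|\,|\p^{\beta'}(W+W^a)| .
\]

Let $W^*$ be the maximal function of Lemma \ref{max}. By that lemma, $|\p^\beta W||\p^{\beta'}W|\le CW^*$. If $|\beta|\le d$, Young's inequality gives
\[
|\p^\beta W||\p^{\beta'}W^a|\le C(W^*)^{1/(d+1)}\varepsilon k^{d+2}\le CW^*+C(\varepsilon k^{d+2})^{1+1/d}.
\]
If $|\beta|=d+1$, this product is at most $C|W^a|\le C\varepsilon k$. Products of two derivatives of $W^a$ are $O(\varepsilon^2k^C)$. Since $\varepsilon$ decays faster than any power of $k$, we obtain $|\p^\alpha F'|\le C(W^*+\varepsilon k)$.

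The same argument applies to $G'$ on the boundary. The weighted bound of Lemma \ref{max} now gives $\bD'\le C(\bE+\varepsilon k)$. Together with \eqref{A}, this proves the lemma.
\end{proof}

\subsection{Cases (I) and (II)}
The functions $F^a$ and $G^a$ are supported in $0\le t\le Cb$, and the weight contains the factor $e^{-\lambda x_1^2}$. Hence
\[
\bD^a\le C\varepsilon k^{d+1}b^{1/2}\lambda^{-1/4}=C\varepsilon k^{d+1}\lambda^{-1}.
\]
Note that $G^a$ vanishes near $t=0$. By Lemma \ref{quad} and \eqref{B},
\begin{equation}\label{near}
|\Psi|_0+|P\Psi+\mathcal A\tilde G^a|_0\le C\varepsilon k^{d+1}\lambda^{-3/2}.
\end{equation}

Write $\kappa(ik)=\lambda^{N+2}e^{2i\alpha}$, with $\alpha\in\{0,\pm\pi/4\}$. Let $y$ be the solution of $y''=e^{2i\alpha}s_+^Ny$ described in the Appendix. It decays faster than exponentially at $+\infty$, is affine for $s\le0$, and has $y(0)\ne0$. Set
\[
\Upsilon=e^{\lambda t-\lambda x_1^2-ikx_1}\,y(\lambda t)^{d-1},\qquad\text{so that }\ |\Upsilon|_0=C\lambda^{-3/4}.
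\]
If $\kappa(Y)$ is replaced by the number $\kappa(ik)$, the transpose of $P$ annihilates $\Upsilon$. Moreover, ${}^tY\Upsilon=(ik+4\lambda x_1)\Upsilon$. Hence $|{}^tP\Upsilon|_0/|\Upsilon|_0$ is $O(\lambda^{1/2-N})$ in case (I) and $O(k\lambda^{3/2-N})$ in case (II). Both quantities are bounded. Integrating against $\Upsilon$ and using \eqref{near}, we find
\begin{equation}\label{upper}
\Big|\iint\Upsilon\,\mathcal A\tilde G^a\,dt\,dx_1\Big|\le C\varepsilon k^{d+1}\lambda^{-9/4}.
\end{equation}

We now compute this integral directly. We have
\[
\tilde G^a=\varepsilon k\sum_\pm e^{\pm ikx_1}\gamma_\pm(\lambda^{3/2}t,\lambda^{1/2}x_1),
\]
with $\gamma_\pm$ bounded in the Schwartz space. Also $\lambda^{3/2}/k\le C\lambda^{-1/2}$. By Taylor's formula for its symbol, $\mathcal A$ acts on each of the two packets as its principal symbol at $t=x_1=0$, $\zeta=(0,0,\pm k)$, with an error $O(\varepsilon k^{d+1}\lambda^{-3/2})$ in $L^2$.

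Up to a relative error $O(\lambda^{-1/2})$, the packet of frequency $k$ is
\[
\tfrac i2\,\varepsilon k\,e^{ikx_1-\lambda t-\lambda x_1^2}\,\mathfrak a(c_*t/b)\,\big(\mu_+,\,0,\,\bar v_+\bar c_+^{-2}\big).
\]
The symbol \eqref{symA} maps the last vector to $2a_0(ik)^d\bar v_+\bar c_+^{-2}\ne0$. The leading term of the other packet contributes $O(\varepsilon k^{-\infty})$, because of the oscillating factor $e^{-2ikx_1}$. Up to $O(\varepsilon k^{d+1}\lambda^{-9/4})$, the integral in \eqref{upper} is therefore a nonzero constant times
\[
\varepsilon k^{d+1}\int\mathfrak a(c_*t/b)\,y(\lambda t)^{d-1}dt\int e^{-2\lambda x_1^2}dx_1 .
\]
Since $\lambda b\to0$ and $y(0)\ne0$, this has modulus at least
\[
C^{-1}\varepsilon k^{d+1}b\lambda^{-1/2}=C^{-1}\varepsilon k^{d+1}\lambda^{-2}.
\]
For large $\lambda$ this contradicts \eqref{upper}.

\subsection{Case (III)}
Let $f(s)=e^{-iks-ks^2}$ and $f_\pm=f(x_1+\sigma_1t+\mu_\pm z)$. Then $\mathbb L_\pm f_\pm=0$. Since $\Re(i\sigma_1)>0$ and $\Re(i\mu_\pm)>0$, we can fix $K_1$ large and $\rho_0$ small so that $|f_\pm|\le e^{-2\lambda\ell}$ on $\{t,z\ge0,\ \ell\le2\rho_0\}$.

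Write $w=(w^+,w^-,w^0)$. Green's formula gives
\[
\int_{z>0}F^\pm f_\pm+\int_{z=0}G^\pm f_\pm=\int_{z=0}\big(\mu_\pm w^\pm\pm(\sigma_1+\bar v_\pm)w^0\big)f'(x_1+\sigma_1t).
\]
Multiply by $\beta_\pm=\pm(\sigma_1+\bar v_\pm)/(\bar c_\pm^2\mu_\pm)\ne0$ and add. The terms in $w^0$ cancel because $\Delta(i\sigma_1,i)=0$. One more integration by parts yields
\begin{equation}\label{green}
\sum_\pm\beta_\pm\Big(\int_{z>0}F^\pm f_\pm+\int_{z=0}G^\pm f_\pm\Big)+\int_{z=0}G^0f_+=0 .
\end{equation}

Here $G^a=0$. The contribution of $F^a$ to \eqref{green} is $-\beta_+$ times
\[
\bar c_+^{-2}\int_{t=0}\p_t\phi^a\,f_+=\frac{\varepsilon}{\bar c_+^2k}\Big(\iint\mathfrak a\,e^{-i(x_1+\mu_+z)}dx_1dz+o(1)\Big).
\]
On the other hand, Lemma \ref{max} bounds $|F'|$ and $|G'|$ by $C(W^*+\varepsilon k^2)^{7/4}$ in $\Omega$. Lemma \ref{quad} gives $\bE\le C\varepsilon k^5$. So the contribution of $(F',G')$ is
\[
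O\big((\varepsilon k^5)^{7/4}+e^{-\lambda\rho_0}\big)=o(\varepsilon/k).
\]
This contradicts \eqref{green}.

\begin{proof}[Proof of Theorem \ref{main}]
The assumption that (b) is false has led to a contradiction in each of the three cases, so (b) holds. A meagre subset of the Fr\'echet space $\mathcal X$ has dense complement, and a solution of class $3$ is also of class $2$. This gives the necessity in (a). The sufficiency is the theorem of \cite{HWY} recalled in Remark \ref{known}.
\end{proof}

\appendix
\section{Some Basic Estimates}

For $|\alpha|\le\pi/3$ and $\nu=1/(N+2)$, let $y$ be the solution of $y''=e^{2i\alpha}s_+^Ny$ that equals $s^{1/2}K_\nu(2\nu e^{i\alpha}s^{1/(2\nu)})$ for $s>0$. Here $K_\nu$ is the modified Bessel function. Its asymptotics give, as $s\to+\infty$ and uniformly in $\alpha$,
\[
|y|\asymp s^{-N/4}\exp\big(-2\nu s^{1/(2\nu)}\cos\alpha\big),\qquad|y'/y|\le Cs^{N/2}.
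\]
For every real $s$,
\[
-y'(s)\overline{y(s)}=\int_s^\infty\big(|y'|^2+e^{2i\alpha}t_+^N|y|^2\big)dt\ne0 .
\]
Thus $y$ and $y'$ have no real zeros, and $|y|\asymp1+|s|$ for $s\le0$.

\begin{lemma}\label{model}
Let $P$ be given by \eqref{P}. There is $r_1>0$ such that $\lambda^{1/2}|Tf|_0\le C|Pf|_0$ for large $\lambda$ and all $f\in C_c^\infty((-r_1,r_1)^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: constant $\kappa$.} Let $P_\kappa$ be the ordinary differential operator obtained by replacing $\kappa(Y)$ by a number $\kappa$. Let $\|\cdot\|$ be the norm of $L^2(\R)$. We claim that if $|\kappa|\le\lambda^2$ or $|\arg\kappa|\le2\pi/3$, then
\begin{equation}\label{ode}
\lambda^{1/2}\big(\|Tf\|+|\kappa|^{1/2}\|t_+^{N/2}f\|\big)\le C\|T^{2-d}P_\kappa f\|,\qquad f\in C_c^\infty(-r_1,r_1).
\end{equation}
We shall use $\|T^{-1}\|\le\lambda^{-1}$ and the identity
\begin{equation}\label{comm}
T^{-1}(t_+^NT+Tt_+^N)=2t_+^N-NT^{-1}t_+^{N-1}.
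\end{equation}
If $|\kappa|\le\lambda^2$ and $r_1$ is small, then $\|T^{2-d}P_\kappa f-T^2f\|\le\frac12\|T^2f\|$, and \eqref{ode} follows.

Otherwise write $\kappa=l^{-N-2}e^{2i\alpha}$, with $l\le1$. Define
\[
\beta(s)=\frac{d-1}{|s|}\quad(s\le-2),\qquad\beta(s)=(d-1)\Big(s^{N/2}\cos\alpha+\frac N{4s}\Big)\quad(s\ge2),
\]
and extend $\beta$ continuously so that $1/\beta$ is affine on $[-2,2]$. Then
\[
\frac{\beta}{C(1+|s|)}\le\beta'\le\beta^2,\qquad\Big|\frac{y'}y\Big|+s_+^{N/2}\le C\beta,\qquad|y|^{d-1}\asymp e^{-\int_0^s\beta}.
\]
Put $\mathfrak z(t)=-(d-1)l^{-1}(y'/y)(t/l)$ and $\mathfrak b(t)=l^{-1}\beta(t/l)$. The equation for $y$ gives
\[
P_\kappa=(T-\mathfrak z)\,T^{d-2}\,(T+\mathfrak z).
\]

We need three first order inequalities:
\begin{align}
\|(\lambda+\mathfrak b)f\|&\le C\|(T+\mathfrak z)f\|,\label{i1}\\
\|f\|&\le C\|(\lambda+\mathfrak b)^{-1}(\p_t-\lambda-\mathfrak z)f\|,\label{i2}\\
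\lambda^{1/2}\|f\|&\le C\|(T-\mathfrak z)f\|.\label{i3}
\end{align}
Here $f\in H^1(\R)$, and in \eqref{i1} and \eqref{i3} $f$ vanishes for $t\ge1$. The modulus of $\exp\int_0^t(\mathfrak z-\mathfrak b)$ is bounded above and below. Conjugating by this function, we may replace $\mathfrak z$ by $\mathfrak b$. Since $\mathfrak b'\le\mathfrak b^2$, testing with $(\lambda+\mathfrak b)f$ gives \eqref{i1}, and testing with $-(\lambda+\mathfrak b)^{-1}f$ gives \eqref{i2}. For \eqref{i3}, note that
\[
\|(T-\mathfrak b)f\|^2=\|f'\|^2+\int\big((\lambda-\mathfrak b)^2+\mathfrak b'\big)|f|^2dt .
\]
Where $\mathfrak b\ge\lambda/2$ and $t\le1$, we have $|t|\le2$, and so $\mathfrak b'\ge C^{-1}\mathfrak b/(l+|t|)\ge C^{-1}\lambda$. This proves \eqref{i3}.

By \eqref{i1}, the left side of \eqref{ode} is at most $C\lambda^{1/2}\|(T+\mathfrak z)f\|$. For $d=2$, \eqref{i3} finishes the proof of \eqref{ode}.

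For $d=3$, let $f_0=T^{-1}P_\kappa f$ and $f_1=T(T+\mathfrak z)f$. Let $f_2$ be the solution of $(\p_t-\lambda-\mathfrak z)f_2=Tf_0$ that vanishes for $t\ge r_1$. Then
\[
(\p_t-\lambda-\mathfrak z)(f_2-f_0)=(2\lambda+\mathfrak z)f_0,\qquad(T-\mathfrak z)(f_1-f_2)=-2\lambda f_2 .
\]
By \eqref{i2}, $\|f_2\|\le C\|f_0\|$. By \eqref{i3}, $\|f_1\|\le C\lambda^{1/2}\|f_0\|$. Since $\lambda\|(T+\mathfrak z)f\|\le\|f_1\|$, we obtain \eqref{ode}.

\emph{Step 2: localization in $x_1$.} Take cutoffs $\chi_j(x_1)=\chi(\lambda^{1/2}x_1-j)$, $j\in\mathbb Z$, with $\chi\in C_c^\infty$ and $\sum\chi_j^2=1$. Let $Y_j=\p_1+2\lambda^{1/2}j$. For small $r_1$, only indices with $|2\lambda^{1/2}j|\le\lambda/2$ occur. For these, $\kappa(i\xi+2\lambda^{1/2}j)$ satisfies the hypothesis of Step 1 for every real $\xi$. Here we use that $a$ is real. Apply \eqref{ode} to the Fourier transform of $\chi_jf$ in $x_1$, and sum the squares over $\xi$ and $j$.

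The difference $Y_j\chi_j-\chi_jY$ is multiplication by a function of size $O(\lambda^{1/2})$. For $d=2$ we get
\[
\lambda^{1/2}|Tf|_0\le C|Pf|_0+C\lambda^{1/2}|f|_0 .
\]
For $d=3$, we have $Y_j^2\chi_j-\chi_jY^2=O(\lambda^{1/2})Y+O(\lambda)$, and \eqref{comm} gives
\[
\lambda^{1/2}\big(|Tf|_0+|t_+^{N/2}Yf|_0\big)\le C|T^{-1}Pf|_0+Cr_1\lambda^{1/2}|t_+^{N/2}Yf|_0+C\lambda|f|_0 .
\]
Since $\lambda|f|_0\le|Tf|_0$, the error terms are absorbed for small $r_1$ and large $\lambda$.
\end{proof}

The last lemma is a one-sided variant of the pointwise interpolation inequality of Maz'ya and Shaposhnikova \cite{MS}.

\begin{lemma}\label{max}
Let $W$ be bounded in $W^{d+1,\infty}(\{z>0\})$ and vanish for $t<0$. Let $W^*(x)$ be the supremum, over $0<l\le1$, of the averages of $|W|$ on
\[
x+\{(t,x_1,z):\ -l<t<0,\ |x_1|<|t|,\ 0<z<|t|\}.
\]
Then $|\p^\beta W|\le C(W^*)^{1-|\beta|/(d+1)}$ for $|\beta|\le d+1$. If $\rho_0$ is small, then for all $\lambda\ge1$,
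\[
\|e^{-\lambda\ell}W^*\|_{L^2(\Omega)}\le C\|e^{-\lambda\ell}W\|_{L^2(\Omega)} .
\]
The same statements hold for functions of $(t,x_1)$, with $z$ deleted throughout.
\end{lemma}

\begin{proof}
For $|\beta|\le d$, Taylor's formula and the equivalence of norms on polynomials of degree at most $d$ give
\[
|\p^\beta W(x)|\le C\big(l^{-|\beta|}W^*(x)+l^{d+1-|\beta|}\big),\qquad0<l\le1 .
\]
Optimizing in $l$ gives the first assertion. The case $|\beta|=d+1$ is the hypothesis.

Let $x\in\Omega$, and let $x'$ be a point of the cone at $x$ with $t'\ge0$. Then $\ell(x')\le\ell(x)$, because $\nabla\ell$ is close to $(1,0,0)$ near the origin. In particular $x'\in\Omega$. So on $\Omega$, the function $e^{-\lambda\ell}W^*$ is bounded by a constant times the Hardy--Littlewood maximal function of $1_\Omega e^{-\lambda\ell}|W|$. The second assertion follows from the maximal theorem.
\end{proof}

\end{document}
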